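\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\P{{\mathbb P}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Locus}{Locus}
\DeclareMathOperator{\Pic}{Pic}

\title[Fano varieties with pseudoindex below half of their dimension]{Smooth Fano varieties with pseudoindex below half of their dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex smooth Fano variety of dimension $n$, Picard number at least two and pseudoindex $\iota_X>\frac{n+3}{3}$. If $X$ has a small contraction, assume also that $\iota_X\geq\frac{2n+3}{5}$. We prove that two extremal rational curves form a basis of the lattice dual to $\Pic X$, and we classify $X$ when $\iota_X\geq 4$ and their anticanonical degrees add up to at least $n$. In particular, we find all such $X$ with $\iota_X=\frac{n-1}{2}\geq 5$ whose index differs from the pseudoindex.
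\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex smooth Fano variety of dimension $n$ and Picard number $\rho_X$. Its {\it index} ${\rm i}_X$ is the divisibility of $-K_X$ in $\Pic X$, and its {\it pseudoindex} $\iota_X$ is the least value of $-K_X\cdot C$ on rational curves $C\subset X$. The generalized Mukai conjecture \cite{BCDD} predicts that $\rho_X(\iota_X-1)\leq n$. C.~Novelli and G.~Occhetta \cite{NO} proved it for $\iota_X\geq\frac{n+3}{3}$, and a proof in general has recently been announced \cite{OAI}. Thus $\rho_X\leq 2$ whenever $\iota_X>\frac{n+3}{3}$, and one would like to understand the varieties with $\rho_X=2$ in this range.

The known classifications concern the top of the range. J.~Wi\'sniewski \cite{Wis90} showed that $\iota_X>\frac n2+1$ forces $\rho_X=1$. The cases $\iota_X=\frac n2+1$ and $\iota_X=\frac{n+1}{2}$ were settled by Occhetta \cite{Occ} and K.~Watanabe \cite{WatM}; see D.~Li \cite{Li} for the analogue in arbitrary Picard number. The varieties with ${\rm i}_X=\frac n2$ and $\rho_X>1$ were classified by Wi\'sniewski and his collaborators (see \cite{PSW,BW}). Our starting point is the paper \cite{Wat}, in which Watanabe classifies the varieties with $\iota_X=\frac n2$ that have a birational elementary contraction.

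A lower bound on the pseudoindex does not by itself provide any line bundle on $X$, and this is what makes it harder to use than the index. Our main theorem provides the missing line bundles, in a range that reaches well below $\frac n2$.

\begin{theorem}\label{thm:main}
Let $X$ be an $n$-dimensional smooth Fano variety with $\rho_X>1$ and $\iota_X>\frac{n+3}{3}$. If $X$ has a small elementary contraction, assume in addition that $\iota_X\geq\frac{2n+3}{5}$. Then $\rho_X=2$, at least one elementary contraction of $X$ is of fiber type, and there are a basis $H,L$ of $\Pic X$ consisting of nef divisors and classes $\beta,\gamma$ of rational curves such that
\[
H\cdot\beta=L\cdot\gamma=0,\qquad H\cdot\gamma=L\cdot\beta=1 .
\]
Consequently, $a=-K_X\cdot\gamma$ and $b=-K_X\cdot\beta$ are the lengths of the two extremal rays, and
\[
-K_X=aH+bL,\qquad \iota_X=\min\{a,b\},\qquad {\rm i}_X=\gcd(a,b).
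\]
\end{theorem}

The variety $(\P^{k})^3$ shows that the first inequality cannot be weakened. We do not know whether the additional hypothesis for small contractions can be removed. Theorem~\ref{thm:main} leads to the following classification.

\begin{theorem}\label{thm:list}
In the situation of Theorem~\ref{thm:main}, assume that $\iota_X\geq4$ and $a+b\geq n$. Then, up to exchanging $a$ and $b$, the variety $X$ is one of the following.

\noindent If $n=a+b-2$:
\begin{enumerate}
\item $\P^{a-1}\times\P^{b-1}$.
\end{enumerate}
If $n=a+b-1$:
\begin{enumerate}\setcounter{enumi}{1}
\item $Q^a\times\P^{b-1}$;
\item a smooth divisor of bidegree $(1,1)$ in $\P^a\times\P^b$;
\item $Bl_{\P^{b-2}}(\P^n)$, the center being linear.
\end{enumerate}
If $n=a+b$:
\begin{enumerate}\setcounter{enumi}{4}
\item $V\times\P^{b-1}$, where $V$ is a del Pezzo manifold of dimension $a+1$;
\item $Q^a\times Q^b$;
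\item a double cover of $\P^a\times\P^b$ branched along a smooth divisor of bidegree $(2,2)$;
\item a smooth divisor of bidegree $(2,1)$ in $\P^{a+1}\times\P^b$;
\item a smooth divisor of bidegree $(1,1)$ in $Q^{a+1}\times\P^b$;
\item a smooth complete intersection of two divisors of bidegree $(1,1)$ in $\P^{a+1}\times\P^{b+1}$;
\item $Bl_{\P^{b-1}}(Q^n)$, the center being linear;
\item $Bl_{Q^{b-1}}(Q^n)$, the center being a smooth linear section;
\item $\P(\cO(1)\oplus\cO^{\oplus b-1})$ over $Q^{a+1}$;
\item $\P(\cO(2)\oplus\cO^{\oplus b-1})$ over $\P^{a+1}$;
\item $\P(\cO(1)^{\oplus2}\oplus\cO^{\oplus b-2})$ over $\P^{a+1}$;
\item $\P(\cE)$ over $\P^{a+1}$, where $\cE$ is the quotient of $\cO(1)\oplus\cO^{\oplus b}$ by a subbundle $\cO(-1)$; this requires $b>a$.
\end{enumerate}
\end{theorem}

If $\iota_X=\frac n2\geq4$ and $\rho_X>1$, all the hypotheses hold automatically. Cases (4) and (11)--(15) then give the main theorem of \cite{Wat} for $n\geq 8$. For the next value of the pseudoindex we obtain the following.

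\begin{corollary}\label{cor}
Let $n=2r+1$ with $r\geq5$. The $n$-dimensional smooth Fano varieties with $\rho_X>1$, $\iota_X=r$ and ${\rm i}_X\neq r$ are exactly those in
\begin{itemize}
\item case {\rm(1)} with $\{a,b\}=\{r,r+3\}$;
\item cases {\rm(2)--(4)} with $\{a,b\}=\{r,r+2\}$;
\item cases {\rm(5)--(16)} with $\{a,b\}=\{r,r+1\}$.
\end{itemize}
\end{corollary}

This reduces the classification for pseudoindex $\frac{n-1}{2}$ to the one for index $\frac{n-1}{2}$, which we do not treat here.

Two recent results enter the proofs. One is the integral Hodge conjecture for one-cycles on rationally connected varieties, which we quote from W.~Hu and P.~Wu \cite{HW}. The other is Watanabe's classification of Fano varieties of nef complexity less than two \cite{WatN}, which yields cases (1)--(4) once Theorem~\ref{thm:main} is known. A forerunner of Theorem~\ref{thm:main}, for projective bundles of index $\frac n2$, is the comparison lemma of \cite[(3.1)]{PSW}.

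Section 2 collects the results that we use. In Section 3 we degenerate rational curves through a general point, in order to find generators of the lattice of curves. Section 4 classifies the varieties that satisfy the conclusion of Theorem~\ref{thm:main} with $a+b=n$. The proofs are completed in Section 5.

\subsection*{Notation and Conventions}
The ground field is $\C$, and our terminology for rational curves is that of \cite{Kol}.
\begin{itemize}
\item $Q^n$ is a smooth quadric of dimension $n$, $Bl_BX$ is the blow-up of $X$ along $B$, and $\P(\cE)$ parametrizes rank one quotients. Subvarieties are closed and irreducible.
\item For a smooth Fano variety $X$ we put $N_1(X)_\Z={\rm Hom}(\Pic X,\Z)$. The {\it degree} of a class $\alpha$ is $\deg\alpha=-K_X\cdot\alpha$.
\item A class is {\it free} if it equals $f_*[\P^1]$ for a nonconstant $f:\P^1\to X$ with $f^*T_X$ nef.
\item The class of a rational curve is {\it indecomposable} if it is not a sum of two or more classes of rational curves. This holds whenever its degree is less than $2\iota_X$.
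\end{itemize}

\section{Preliminaries}

In this section $X$ is a smooth Fano variety of dimension $n$. We often use Serre's inequality: if two subvarieties $A,B\subset X$ meet, then $\dim (A\cap B)\geq\dim A+\dim B-n$.

\subsection{Families of rational curves}
A {\it family} $\cM$ is an irreducible component of ${\rm RatCurves}^n(X)$. We write $[\cM]$ for the class of its members and $\cM_x$ for the space of members through $x$. The union of the members meeting a closed set $F$ is $\Locus(\cM)_F$. The family is {\it unsplit} if it is proper, as happens when $[\cM]$ is indecomposable.

\begin{proposition}[{\cite[II.4.21, IV.2.6]{Kol}}]\label{prop:locus}
If $\cM_x$ is nonempty and proper, then every curve in $\Locus(\cM_x)$ is numerically proportional to $[\cM]$, and every component of $\Locus(\cM_x)$ has dimension at least $\deg[\cM]-1+\codim\Locus(\cM)$.
\end{proposition}

\begin{lemma}[{\cite[Lemma~3.2]{Occ}, \cite[Lemma~5.4]{ACO}}]\label{lem:locus}
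Let $\cM$ be an unsplit family, and let $F$ be a subvariety all of whose curves have class in a ray $R$.
\begin{enumerate}
\item $\Locus(\cM)_F$ is closed, and its curves have class in $R+\R[\cM]$.
\item If $[\cM]\notin R$, each member of $\cM$ that meets $F$ lies in a subvariety of $\Locus(\cM)_F$ of dimension at least $\dim F+\deg[\cM]-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We recall the proof of (2), since we need it for a prescribed member. The members of $\cM$ with two marked points $p,q$ form an irreducible variety of dimension at least $n+\deg[\cM]-1$. Every component of the locus $p\in F$ therefore has dimension at least $\dim F+\deg[\cM]-1$. On such a component, evaluation at $q$ has finite fibers over $X\setminus F$. Indeed, $\Locus(\cM_q)\cap F$ is finite, and only finitely many members pass through two distinct points.
\end{proof}

\begin{theorem}[{\cite{HW}; see also \cite{IHC}}]\label{thm:HW}
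The second integral homology group of a smooth projective rationally connected variety is generated by classes of rational curves.
\end{theorem}

\begin{corollary}\label{cor:free}
The free classes generate $N_1(X)_\Z$.
\end{corollary}

\begin{proof}
Since $\Pic X=H^2(X,\Z)$, rational curves generate $N_1(X)_\Z$. Given a rational curve $C$, attach to it many free curves through a very general point. By \cite[II.7.9]{Kol}, a subcomb with at least one tooth can be smoothed. A general smoothing is free, because it is not contained in the closure of the locus of non-free curves of that degree. So $[C]$ is an integral combination of free classes.
\end{proof}

\subsection{Contractions}

\begin{theorem}\label{thm:contr}
Let $\varphi:X\to Y$ be the contraction of an extremal ray $R$ of length $\ell(R)$.
\begin{enumerate}
\item {\rm(Ionescu--Wi\'sniewski \cite{Wis91})} If $E$ is a component of the exceptional locus, with $E=X$ for fiber type, then every component of a fiber of $\varphi|_E$ has dimension at least $\ell(R)-1+\codim E$.
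\item {\rm(\cite[Theorem~1.3]{HN})} If all fibers have dimension $\ell(R)-1$, then $Y$ is smooth and $\varphi$ is a $\P^{\ell(R)-1}$-bundle.
\item {\rm(\cite[Theorem~5.1]{AO})} If $\varphi$ is divisorial and all nontrivial fibers have dimension $\ell(R)$, then $Y$ is smooth and $\varphi$ is the blow-up of a smooth center of codimension $\ell(R)+1$.
\item {\rm(\cite{HM})} Every curve in $Y$ is the birational image of a curve in $X$.
\end{enumerate}
\end{theorem}

The argument for the next lemma is taken from \cite[Section~4]{Wat}.

\begin{lemma}\label{lem:bundle}
Let $\varphi:X\to Y$ be an elementary contraction of fiber type whose general fiber has dimension $\ell(R)-1$. If some subvariety $S\subset X$ is finite and surjective over $Y$, then $Y$ is smooth and $\varphi$ is a projective bundle.
\end{lemma}

\begin{proof}
The general fiber is a projective space \cite{CMSB}, and its lines belong to an unsplit family $\cV$. The closed set $\Locus(\cV)_S$ contains the general fiber, so it equals $X$. Hence every component of every fiber meets $S$, and has dimension at most $n-\dim Y$ by Serre's inequality. Now apply Theorem~\ref{thm:contr}(2).
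\end{proof}

\begin{theorem}[{\cite{PSWnef}; see also \cite{Ohno}}]\label{thm:nef}
Let $m\geq5$ and let $\cE$ be a nef vector bundle of rank $b$.
\begin{enumerate}
\item On $Q^m$, if $c_1(\cE)=1$, then $\cE\cong\cO(1)\oplus\cO^{\oplus b-1}$.
\item On $\P^m$, if $c_1(\cE)=2$, then $\cE$ is $\cO(2)\oplus\cO^{\oplus b-1}$, or $\cO(1)^{\oplus 2}\oplus\cO^{\oplus b-2}$, or the cokernel of a map
\[
\cO(-1)\to\cO(1)\oplus\cO^{\oplus b},\quad \cO(-1)^{\oplus2}\to\cO^{\oplus b+2}\quad\text{or}\quad\cO(-2)\to\cO^{\oplus b+1}.
\]
\end{enumerate}
\end{theorem}

\subsection{The pseudoindex of the examples}

\begin{example}\label{eg}
Let $X$ be one of the varieties (1)--(16), with $a,b\geq4$. It carries two evident nef divisors $H$ and $L$. For the blow-ups, $L$ is the hyperplane class and $H=L-E$, where $E$ is the exceptional divisor. In (13)--(16), $L$ is tautological and $H$ comes from the base. In the other cases, $H$ and $L$ come from the two factors.

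The adjunction and canonical bundle formulas give $-K_X=aH+bL$, and $H+L$ is ample. Lines in the fibers of the two contractions have bidegrees $(1,0)$ and $(0,1)$. Hence $X$ is Fano, $\rho_X>1$, $\iota_X=\min\{a,b\}$ and ${\rm i}_X=\gcd(a,b)$.
\end{example}

\section{Rational curves through a general point}

In this section $X$ is a smooth Fano variety with $\iota=\iota_X\geq2$, and $\varphi:X\to Y$ is a surjective morphism onto a projective variety of dimension $m>0$, possibly the identity. A rational curve is {\it horizontal} if it is not contracted by $\varphi$ and belongs to a family whose locus dominates $Y$. There are only countably many families, so every non-contracted rational curve that meets a very general fiber is horizontal.

\subsection{Limits of based maps}
We use the based version of the quasi-maps of Drinfeld and Givental (see \cite{FM}). Fix a very general point $x\in X$ and a class $\alpha$. There is an open set $X^\circ\ni x$ such that every rational curve of degree at most $\deg\alpha$ meeting $X^\circ$ is free. Let $\cH_\alpha$ be the space of maps $f:\P^1\to X$ of class $\alpha$ with $f(\infty)=x$. If it is nonempty, it is smooth of pure dimension $\deg\alpha$. This includes the case $\alpha=0$.

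Embed $X$ and $Y$ in projective spaces so that $x$ and $\varphi(x)$ both have coordinates $[1:0:\dots:0]$. Each $f\in\cH_\alpha$ can be written uniquely as $[p_0(z):p_1(z):\cdots]$, where the polynomials $p_i$ have no common zero, $p_0$ is monic, and $\deg p_i<\deg p_0$ for $i>0$. Write $\varphi\circ f=[q_0(z):q_1(z):\cdots]$ in the same way. The coefficients of the $p_i$ and $q_i$ embed $\cH_\alpha$ in an affine space, and we denote its closure by $\overline\cH_\alpha$.

The group $\C^*$ acts by $f(z)\mapsto f(z/\lambda)$. As $\lambda\to0$, every point tends to the {\it origin}, at which $p_0$ and $q_0$ are powers of $z$ and the other polynomials vanish.

Let $\xi\in\overline\cH_\alpha$, and choose an arc $f_t$ in $\cH_\alpha$ tending to $\xi$. The graphs of the $f_t$ tend to a curve in $\P^1\times X$, which we call a {\it limit curve} of $\xi$. It consists of the graph of a map $g:\P^1\to X$ and of nonconstant trees of rational curves over finitely many points $z_j\in\P^1$. Since $p_0$ stays monic, there is no tree over $\infty$, and $g(\infty)=x$. The polynomials $p_i$ of $\xi$ are those of $g$ multiplied by $\prod(z-z_j)^{d_j}$, where $d_j$ is the projective degree of the tree over $z_j$. The same holds for the $q_i$, with degrees measured in $Y$.

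\begin{lemma}\label{lem:count}
Let $D\subset\overline\cH_\alpha$ be a nonempty closed set with $\dim D\geq\deg\alpha-c$, and choose a limit curve for each point of $D$. Then for one of these curves the total degree of the trees is at most $c+k$, where $k$ is the number of indices $j$ with $z_j\neq0$ and $g(z_j)\in X^\circ$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $k$, for the class $\alpha'$ of $g$, and for the classes of the trees. Once these are fixed, $\xi$ is determined by $g\in\cH_{\alpha'}$ and by the $z_j$. All but $k$ of the $z_j$ lie in the finite set $\{0\}\cup g^{-1}(X\setminus X^\circ)$. So the corresponding points $\xi$ lie in a constructible set of dimension at most $\deg\alpha'+k$. These sets cover $D$, and hence $\deg\alpha'+k\geq\deg\alpha-c$ for one of the chosen curves.
\end{proof}

\begin{lemma}\label{lem:meet}
Two subvarieties $A,B\subset X$ with $\codim A+\codim B<\iota$ meet.
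\end{lemma}

\begin{proof}
Suppose that $A\cap B=\emptyset$, and put $c=\codim A+\codim B$. Some rational curve through $x$ meets both $A$ and $B$ \cite[IV.3.9]{Kol}. Let $\alpha$ be its class, and let $T$ be a component of
\[
\{(f,\varepsilon)\in\cH_\alpha\times\C\mid f(0)\in A,\ f(\varepsilon)\in B\}.
\]
Since $X$ is smooth, $\dim T\geq\deg\alpha+1-c$. The set $T$ is invariant under $(f(z),\varepsilon)\mapsto(f(z/\lambda),\lambda\varepsilon)$. Therefore $D=\overline T\cap\{\varepsilon=0\}$ contains the origin, and $\dim D\geq\deg\alpha-c$.

Choose limit curves for the points of $D$ by means of arcs in $T$. Each of them has a tree over $0$, since otherwise $g(0)\in A\cap B$. Lemma~\ref{lem:count} gives $(k+1)\iota\leq c+k$ for some $k\geq 0$, and so $\iota\leq c$.
\end{proof}

The next statement is in the spirit of the movable bend-and-break of \cite{BLRT}.

\begin{proposition}\label{prop:break}
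If $m\leq2\iota-2$, then $N_1(X)_\Z$ is generated by the free classes contracted by $\varphi$ and the classes of horizontal curves of degree less than $2\iota$.
\end{proposition}

\begin{proof}
By Corollary~\ref{cor:free}, it is enough to show that every non-contracted free class $\alpha$ lies in the subgroup generated by these classes. We use induction on $\deg\alpha$.

Take $f_0\in\cH_\alpha$. After a translation of $z$, the point $y=\varphi(f_0(0))$ is very general in $Y$. Let $T$ be a component of $\{f\in\cH_\alpha\mid\varphi(f(0))=y\}$. It is $\C^*$-invariant, and $\dim T\geq\deg\alpha-m$. Choose $i$ such that the $i$-th coordinate of $y$ is nonzero, and put $D=\overline T\cap\{q_i(0)=0\}$. Since $\alpha$ is not contracted, $D$ contains the origin. Hence $\dim D\geq\deg\alpha-m-1$.

All the functions $q_j(0)$ are constant multiples of $q_i(0)$ on $T$, so they vanish on $D$. Choose limit curves by means of arcs in $T$. Each of them has a tree over $0$ that is not contracted by $\varphi$ and that meets $\varphi^{-1}(y)$. Take the limit curve given by Lemma~\ref{lem:count}, and let $s$ be the number of rational curves in its trees, counted with multiplicity. Then
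\[
s\iota\leq m+1+k\leq 2\iota-1+k\qquad\text{and}\qquad k\leq s-1 .
\]
Thus $(s,k)$ is $(1,0)$ or $(2,1)$. In both cases the tree over $0$ is a single horizontal curve of degree less than $2\iota$. In the second case the other tree is a single curve meeting $X^\circ$, so it is free. The class of $g$ is zero or free. The induction hypothesis now applies.
\end{proof}

\subsection{Uniqueness of the horizontal class}
Consider a family of two-pointed genus zero stable maps to $Y$ over a smooth complete curve, of degree $e>0$ with respect to an ample divisor $H$. Suppose that in every fiber the two marked points lie on the same component. If $\sigma,\sigma'$ are the two sections, then $\cO(\sigma'-\sigma)$ is trivial on all fibers, so it comes from the base. Intersecting with $\sigma$, $\sigma'$ and $H$, we obtain
\begin{equation}\label{eq:sections}
(\sigma')^2=-\sigma^2=\frac1e\,H\cdot(\sigma'-\sigma).
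\end{equation}

\begin{proposition}\label{prop:unique}
Let $\varphi$ be the identity or an elementary contraction of fiber type, with $m\leq2\iota-2$. Assume that all indecomposable classes not contracted by $\varphi$ lie on one ray $R$. Then $N_1(X)_\Z$ is generated by the contracted free classes and the class of a single rational curve in $R$.
\end{proposition}

\begin{proof}
Let $H$ be ample on $Y$, and let $e_0$ be the least $H$-degree of a rational curve with class in $R$. Writing classes as sums of indecomposable ones, we see that every non-contracted rational curve $C\subset X$ has the following properties:
\begin{itemize}
\item $H\cdot C\geq e_0$;
\item if $H\cdot C>e_0$, then $\deg C>\iota$;
\item if $\deg C<2\iota$, then $[C]\in R$ and $H\cdot C<2e_0$.
\end{itemize}
By Theorem~\ref{thm:contr}(4), rational curves in $Y$ also have $H$-degree at least $e_0$. By Proposition~\ref{prop:break}, it suffices to show that the $H$-degrees of horizontal curves take only one value below $2e_0$. Suppose otherwise, and let $e_1<e_2<2e_0$ be the two smallest values.

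\smallskip
{\it Step 1: a large family of curves on $Y$.}
Fix a very general $y\in Y$. Among the rational curves of $H$-degree $e_i$ meeting $\varphi^{-1}(y)$, choose $C_i$ of least anticanonical degree. Let $\cM_i$ be a family containing $C_i$, and let $x_i\in C_i\cap\varphi^{-1}(y)$.

The space $(\cM_i)_{x_i}$ is proper. Indeed, since $e_i<2e_0$, a degenerate cycle through $x_i$ would have exactly one non-contracted component, of multiplicity one. This component would meet $\varphi^{-1}(y)$ and contradict the choice of $C_i$. By Proposition~\ref{prop:locus}, the members of $(\cM_i)_{x_i}$ sweep out a set of dimension at least $\deg C_i-1$ which is finite over $Y$. They map birationally to their images, again because $e_i<2e_0$.

Let $\tilde Y\to Y$ be a resolution. The rational curves on $\tilde Y$ through $y$ are free, and those of anticanonical degree $d$ sweep out at most $d-1$ dimensions. Hence there are free curves $\tilde C_i\ni y$ of $H$-degree $e_i$ with $-K_{\tilde Y}\cdot\tilde C_i\geq\deg C_i$. The union $\tilde C_1\cup\tilde C_2$ smooths to a free curve, birational onto its image, of anticanonical degree at least $2\iota+1\geq m+3$.

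The deformations of this curve, with two marked points, give an irreducible subset of dimension at least $2m+2$ in the space $\overline M_{0,2}(Y)$ of stable maps \cite{FP}. Let $M$ be the normalization of its closure, and let $M\to B\to Y\times Y$ be the Stein factorization of the evaluation map. A very general fiber $G$ of $M\to B$ is irreducible, and $\dim G\geq2$. It lies over a pair $(y_1,y_2)$ of distinct points, each of which is very general in $Y$.

\smallskip
{\it Step 2: two disjoint divisors.}
Let $\Delta_i\subset M$ be the closed set of maps having a node that separates the marked points, such that the side of the first marked point has $H$-degree $e_i$. Each side then has $H$-degree less than $2e_0$. So it has exactly one nonconstant component, and this component is mapped birationally onto its image. It follows that the separating node is unique, that $\Delta_1\cap\Delta_2=\emptyset$, and that these maps have no automorphisms. The smoothing parameter of the node makes $\Delta_i$ an effective Cartier divisor. Its normal bundle is the tensor product of the tangent lines to the two branches.

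We claim that $G$ meets both divisors. Take a complete curve in $G$ through a general point. The total space of the corresponding family maps onto a surface in $Y$, and both sections are contracted, so $\sigma^2<0$. By \eqref{eq:sections}, some member has a node separating the marked points. Its two sides contain rational curves through $y_1$ and $y_2$ respectively, and these lift to horizontal curves by Theorem~\ref{thm:contr}(4). So each side has $H$-degree at least $e_1$, and therefore at most $e_2$. Each side thus has a single nonconstant component, and its $H$-degree is $e_1$ or $e_2$.

This shows that $\Delta_1\cup\Delta_2$ surjects onto $B$, so one of the $\Delta_i$ does. Exchanging the marked points gives compatible involutions of $M$ and $B$, and it exchanges $\Delta_1$ and $\Delta_2$. The claim follows.

\smallskip
{\it Step 3: the Hodge index theorem.}
Forgetting both marked points maps $M$ onto a variety of dimension $\dim M-2$, and maps $\Delta_i$ into a proper closed subset of it. So the restriction of this map to any component of $\Delta_i$ has two-dimensional fibers, which means that both marked points move freely. Consequently, outside a subset of codimension two in $M$, the image of the separating node differs from the images of the marked points.

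Let $S\subset G$ be a general complete intersection surface, and let $\Gamma$ be the normalization of a component of the curve $S\cap\Delta_i$. The image of the node defines a map $\nu:\Gamma\to Y$, whose general value is neither $y_1$ nor $y_2$. By bend-and-break, only finitely many rational curves of $H$-degree less than $2e_0$ join two distinct points of $Y$. Hence $\nu$ is nonconstant. Applying \eqref{eq:sections} to each of the two sides, we get
\[
\Delta_i\cdot\Gamma=\Bigl(\frac1{e_1}+\frac1{e_2}\Bigr)\deg\nu^*H>0 .
\]
Thus $\Delta_1|_S$ and $\Delta_2|_S$ are disjoint, and both have positive self-intersection. This contradicts the Hodge index theorem.
\end{proof}

\section{Special cases}

In this section we assume that $X$ satisfies the conclusion of Theorem~\ref{thm:main}, with $a,b\geq4$ and $n=a+b$. Let $\varphi:X\to Y$ and $\psi:X\to Z$ be the contractions of $\beta$ and $\gamma$. We may assume that $\varphi$ is of fiber type. We regard $H$ and $L$ also as ample divisors on $Y$ and $Z$. Each contraction is finite on the fibers of the other, and $\dim Y\leq a+1$ by Theorem~\ref{thm:contr}(1).

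\begin{proposition}\label{prop:bir}
If $\psi$ is birational, then $X$ is one of {\rm(11)--(16)}.
\end{proposition}

\begin{proof}
Every component $F$ of a nontrivial fiber of $\psi$ satisfies $a\leq\dim F\leq\dim Y\leq a+1$.

Suppose first that $\dim F=a+1$ for some $F$. By Lemma~\ref{lem:bundle}, $Y$ is smooth and $X=\P(\cE)$, where $\cE=\varphi_*\cO(L)$ is nef of rank $b$. Write $\det\cE=c_1H$. Then $-K_Y=(a+c_1)H$, and $c_1>0$ because $L$ is big. By the Kobayashi--Ochiai theorem \cite{KO}, $(Y,c_1)$ is $(Q^{a+1},1)$ or $(\P^{a+1},2)$. We apply Theorem~\ref{thm:nef}. The last two bundles listed there are generated by at most $b+2$ sections, so $L$ would not be big. This leaves (13)--(16).

Suppose next that $\dim F=a$ for all $F$. By Theorem~\ref{thm:contr}(1) and (3), $Z$ is smooth and $\psi$ is the blow-up of a smooth subvariety $B$ of dimension $b-1$. The exceptional divisor is $E=kL-H$ with $k\geq1$, and $-K_Z=(b+ak)L$. By \cite{KO}, $k=1$ and $Z=Q^n$. Since $L-E$ is nef, a curve of degree $d$ in $Q^n$ that meets $B$ in more than $d$ points lies in $B$.

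If the general secant line of $B$ lies in $Q^n$, it therefore lies in $B$, and $B$ is linear. Otherwise, the plane through three general points of $B$ cuts $Q^n$ in a smooth conic, which lies in $B$. The projection of $B$ from one of its general points then contains its own secant lines, so it is linear. Hence $B$ spans a $\P^b\not\subset Q^n$, and $B=Q^n\cap\P^b$. These are the cases (11) and (12).
\end{proof}

In the remaining case we use the zeros of the Hilbert polynomial, as in \cite{Wis90,WatN}.

\begin{proposition}\label{prop:fib}
If $\psi$ is of fiber type, then, up to exchanging $a$ and $b$, $X$ is one of {\rm(5)--(10)}.
\end{proposition}

\begin{proof}
The morphism $\pi=(\varphi,\psi):X\to Y\times Z$ is finite. Since $\dim Y\leq a+1$ and $\dim Z\leq b+1$, the only monomials of degree $n$ in $H$ and $L$ that can be nonzero are
\[
u_0=H^{a-1}L^{b+1},\qquad u_1=H^aL^b,\qquad u_2=H^{a+1}L^{b-1}.
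\]
We have $u_1^2\geq u_0u_2$. Moreover, $u_2>0$ if and only if $\dim Y=a+1$, and in that case the general fiber of $\varphi$, polarized by $L$, is $(\P^{b-1},\cO(1))$.

If $u_1=0$, we may assume that $u_0=0$. Then $\dim Y=a+1$ and $\dim Z=b-1$. The general fiber of $\varphi$ has $L$-degree one, so it maps isomorphically onto $Z$. Hence $\pi$ is birational, and so it is an isomorphism. As $-K_Y=aH$, we obtain (5). From now on assume that $u_1>0$.

For $-b<t<0$, all direct images of $\cO(sH+tL)$ under $\varphi$ vanish, by relative Kodaira vanishing and negativity on the fibers. The same holds under $\psi$ for $-a<s<0$. Therefore
\[
\chi(sH+tL)=\binom{s+a-1}{a-1}\binom{t+b-1}{b-1}P(s,t),
\]
where $P$ is quadratic and $P(0,0)=1$. Serre duality gives $P(-a-s,-b-t)=P(s,t)$. Comparing leading terms, we find
\[
P(s,t)=1+u_2\frac{s(s+a)}{a(a+1)}+u_1\frac{2st+bs+at}{2ab}+u_0\frac{t(t+b)}{b(b+1)} .
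\]
By Kodaira vanishing, $h^0(Y,H)=a+u_2+u_1/2$. In particular $u_1$ is even.

We now compute Fujita's invariant $\Delta=\dim Y+\deg Y-h^0(Y,H)$, where $\deg Y=H^{\dim Y}$. It is nonnegative, and if it vanishes then $H$ embeds $Y$ as a variety of minimal degree \cite{Fuj}.
\begin{itemize}
\item If $u_2=0$, then $\dim Y=a$, and the general fiber of $\varphi$ is $Q^b$ by \cite{KO}. Thus $\deg Y=u_1/2$ and $\Delta=0$.
\item If $u_2>0$, then $\deg Y=u_2$ and $\Delta=1-u_1/2$. Thus $u_1=2$ and $\Delta=0$.
\end{itemize}
Every Weil divisor on $Y$ is linearly equivalent to a multiple of $H$, since the closure of its pullback over the smooth locus has degree zero on $\beta$. By the classification of varieties of minimal degree, $Y$ is a projective space or a quadric of rank at least five. The same statements hold for $Z$.

\smallskip
{\it The case $u_0=u_2=0$.} Here $\deg Y=\deg Z=u_1/2$, and $\pi$ has degree $4/u_1$. If $u_1=4$, then $\pi$ is an isomorphism and we obtain (6). If $u_1=2$, the ramification formula gives (7).

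\smallskip
{\it The case $u_0=0<u_2$, and the symmetric one.} Here $Z=\P^b$, and $\pi_*[X]$ is a divisor of bidegree $(2/\deg Y,1)$. So $\pi$ is the normalization of a Cartier divisor $X'\subset Y\times Z$ of this bidegree. Adjunction gives $\pi^*\omega_{X'}\cong\omega_X$. Hence the conductor is trivial, and $X\cong X'$. Since the smooth Cartier divisor $X'$ surjects onto $Y$, the variety $Y$ is smooth. We obtain (8) or (9).

\smallskip
{\it The case $u_0,u_2>0$.} Suppose that $Y$ is a quadric. The general fibers of $\psi$ map onto linear spaces of codimension two in $Y$, so $Y$ has rank five or six. Since $\dim Y\geq5$, it is a cone. Its linear subspaces of codimension two contain the vertex, and they are parametrized by one or two copies of $\P^3$. The fiber of $\varphi$ over a point of the vertex therefore surjects onto $Z$, and $\psi$ is a $\P^{a-1}$-bundle by Lemma~\ref{lem:bundle}. The images of its fibers define a nonconstant morphism $Z\to\P^3$. This is impossible, because $\rho_Z=1$ and $\dim Z>3$.

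Thus $Y=\P^{a+1}$, and likewise $Z=\P^{b+1}$. So $(u_0,u_1,u_2)=(1,2,1)$, and
\[
h^0(H+L)=ab\,P(1,1)=(a+2)(b+2)-2 .
\]
Hence $\pi(X)$ lies on two distinct divisors of bidegree $(1,1)$. They are irreducible, because $\pi(X)$ surjects onto both factors. Their intersection $X'$ has the same class as $\pi_*[X]$, and $\pi$ is birational onto its image since $u_0=1$. So $X'$ is integral and $\pi$ is its normalization. The conductor is trivial as before, and we obtain (10).
\end{proof}

\section{Proof of the main theorem}

Let $X$ satisfy the hypotheses of Theorem~\ref{thm:main}, and put $\iota=\iota_X$. Then $n\leq3\iota-4$, and $\rho_X=2$ by \cite{NO}. Let $R_1,R_2$ be the extremal rays. We call a nonzero class in $R_1+R_2$ {\it interior} if it lies on neither ray.

For $i=1,2$, fix a component $E_i$ of the exceptional locus of $R_i$, and let $c_i$ be its codimension. The symbol $F_i$ denotes a component of a fiber of the contraction restricted to $E_i$, so that $\dim F_i\geq\iota-1+c_i$. With $t=n-2\iota+1$, our hypotheses give
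\begin{equation}\label{eq:hyp}
t\leq\iota-3,\qquad\text{and either}\quad c_1,c_2\leq1\quad\text{or}\quad 2t<\iota .
\end{equation}
By Lemma~\ref{lem:locus}(1), if $\cM$ is unsplit with interior class, then $\Locus(\cM)_{F_i}$ contains no curve of the other ray.

\subsection{Existence of a contraction of fiber type}
The first half of the next proof adapts arguments from \cite{ACO,NO}.

\begin{lemma}\label{lem:fibertype}
One of the rays $R_1,R_2$ is of fiber type.
\end{lemma}

\begin{proof}
Let $\cV$ be a dominating family of least degree. Then $\cV_x$ is proper for general $x$, and $\deg[\cV]\leq n+1<3\iota$. We first show that $\cV$ is unsplit.

Otherwise $\deg[\cV]\geq2\iota$, and a component $A_x$ of $\Locus(\cV_x)$ has codimension at most $t$. By Serre's inequality, any subvariety of dimension at least $\iota-1$ that meets $A_x$ contains a curve proportional to $[\cV]$. Choose $i$ with $[\cV]\notin R_i$. Then $A_x\cap E_i=\emptyset$, so $t+c_i\geq\iota$ by Lemma~\ref{lem:meet}. By \eqref{eq:hyp}, it follows that $2t<\iota$.

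Lemma~\ref{lem:meet} now shows that $A_{x'}$ meets $A_x$ for general $x'$. Hence $X$ is covered by the cycles in the closure of $\cV$ that meet $A_x$. If such a cycle is degenerate, it is the sum of two rational curves of degree less than $2\iota$. One of them meets $A_x$, and is proportional to $[\cV]$ by Proposition~\ref{prop:locus} and the observation above. Then so is the other. By \cite[II.4.19, IV.3.13.3]{Kol}, $N_1(X)$ is spanned by the curves in $A_x$ and the components of these cycles. This gives $\rho_X=1$, a contradiction.

So $\cV$ is unsplit and covers $X$. Suppose that $[\cV]$ is interior. Then $\Locus(\cV)_{F_i}\neq X$, and Lemma~\ref{lem:locus}(2) gives $c_i\leq t$ for $i=1,2$. By \eqref{eq:hyp}, $c_1+c_2<\iota$, so $E_1$ and $E_2$ have a common point. Choose $F_1$, $F_2$ and a member of $\cV$ through this point. The member lies in a subvariety of $\Locus(\cV)_{F_2}$ of dimension at least $2\iota-2$, which meets $F_1$ in a nonempty finite set. Serre's inequality gives $n\geq3\iota-3$, a contradiction. Hence $[\cV]$ spans an extremal ray, and this ray is of fiber type.
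\end{proof}

From now on $R_1$ is of fiber type, with contraction $\varphi:X\to Y$. We have
\begin{equation}\label{eq:m}
\iota-1\leq \dim F_2\leq m:=\dim Y\leq n-\iota+1=t+\iota\leq2\iota-3 .
\end{equation}

\subsection{Indecomposable classes are extremal}

\begin{proposition}\label{prop:extremal}
No indecomposable class is interior.
\end{proposition}

\begin{proof}
Suppose that $\cW$ is a family with indecomposable interior class. It is unsplit. Put $c=\codim\Locus(\cW)$. If $\Locus(\cW)$ met some $F_2$, then $\Locus(\cW)_{F_2}$ would be finite over $Y$ and of dimension at least $2\iota-2$, contrary to \eqref{eq:m}. So $\Locus(\cW)\cap E_2=\emptyset$. In particular $c,c_2\geq1$, and Lemma~\ref{lem:meet} gives
\[
c+c_2\geq\iota .
\]
Let $S$ be a component of $\Locus(\cW_p)$ for some $p\in\Locus(\cW)$. Both $S$ and $F_2$ are finite over $Y$, so
\[
\deg[\cW]-1+c\leq\dim S\leq m,\qquad \iota-1+c_2\leq\dim F_2\leq m .
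\]
By \eqref{eq:m}, $c$ and $c_2$ are at most $t+1\leq\iota-2$. Hence $c_2\geq2$, and $2t<\iota$ by \eqref{eq:hyp}. It follows that $c=t+1$ or $c_2=t+1$. Then $m=n-\iota+1$, and $S$ or $F_2$, respectively, surjects onto $Y$. By Lemma~\ref{lem:bundle}, $Y$ is smooth and $\varphi$ is a $\P^{\iota-1}$-bundle.

\smallskip
{\it The case $c_2=t+1$.} Let $C$ be a member of $\cW$, and let $X_C\to\P^1$ be the pullback of $\varphi$ to the normalization of $C$. The curve $C$ gives a section of $X_C$. Numerically, this section is a minimal section plus a nonnegative integral multiple of a line in a fiber. Since $[C]$ is indecomposable, the multiple is zero. Hence all curves in $\varphi^{-1}(\varphi(C))$ have class in $R_1+\R_{\geq0}[\cW]$. But this set contains a curve of $F_2$, a contradiction.

\smallskip
{\it The case $c=t+1$.} Here $\deg[\cW]=\iota$ and $\dim S=m$. By Lemma~\ref{lem:locus}(1), $\Locus(\cW)_S$ is finite over $Y$, so $S$ is one of its components. For general $q\in S$, every component of $\Locus(\cW_q)$ contains $q$ and has dimension at least $m$, and therefore equals $S$. Thus two general points of $S$ are joined by a rational curve in $S$ of the least possible degree $\iota$. By \cite[Main Theorem~0.1]{CMSB}, the normalization of $S$ is $\P^m$. A smooth finite image of $\P^m$ is a projective space \cite[Theorem~4.1]{Laz}, so $Y\cong\P^m$.

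Consequently $X=\P(\cE)$ for a vector bundle $\cE$ of rank $\iota$. Let $\xi$ be the tautological class and $h$ the hyperplane class of $Y$. There are rational numbers $\lambda,\mu$ such that $\xi\equiv\lambda h$ on $S$ and $\xi\equiv\mu h$ on $F_2$. Since $[\cW]$ is interior, $\lambda>\mu$. Both $S$ and $F_2$ have dimension at least $\iota$, and $h$ is ample on them. Restricting the relation $\sum_j(-1)^jc_j(\cE)\xi^{\iota-j}=0$, we see that $\lambda$ and $\mu$ are roots of a monic polynomial with integer coefficients. So they are integers, and $\lambda\geq\mu+1$.

Write $-K_X=\iota\xi+dh$. Ampleness on $F_2$ gives $\iota\mu+d>0$. Therefore
\[
\deg[\cW]=(\iota\lambda+d)\,h\cdot[\cW]>\iota ,
\]
a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:m} and Proposition~\ref{prop:extremal}, we may apply Proposition~\ref{prop:unique} to $\varphi$ and $R_2$. So $N_1(X)_\Z$ is generated by the free classes in $R_1$ and the class $\gamma\in R_2$ of a rational curve.

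Let $F$ be a very general fiber of $\varphi$. It is a smooth Fano variety with $\iota_F\geq\iota$, and $\dim F=n-m\leq2\iota-3$ by \eqref{eq:m}. Hence $\rho_F=1$ by \cite{Wis90}. Proposition~\ref{prop:unique}, applied to the identity of $F$, shows that $N_1(F)_\Z$ is generated by a rational curve. Let $\beta\in R_1$ be its class in $X$. Every free class in $R_1$ is represented in $F$, so it is an integral multiple of $\beta$.

Thus $\beta,\gamma$ is a basis of $N_1(X)_\Z$. The dual basis $L,H$ of $\Pic X$ consists of nef divisors, because $\beta$ and $\gamma$ span the cone of curves. The class of every curve is a nonnegative integral combination of $\beta$ and $\gamma$, and the remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
If $a+b=n$, apply Propositions~\ref{prop:bir} and \ref{prop:fib}. If $a+b>n$, the decomposition $-K_X=aH+bL$ shows that the nef complexity of $X$ is at most $n+2-a-b\leq1$. By the main theorem of \cite{WatN}, a smooth Fano variety of Picard number two with this property is a product of two projective spaces, the product of a quadric and a projective space, a divisor of bidegree $(1,1)$ in a product of two projective spaces, or the blow-up of $\P^n$ along a linear subspace. Comparing canonical classes gives (1)--(4).
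\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For $r\geq5$ we have $r>\frac{n+3}{3}$ and $r\geq\frac{2n+3}{5}$, so Theorem~\ref{thm:main} applies and $\min\{a,b\}=r$. If ${\rm i}_X\neq r$, then $a\neq b$, and so $a+b\geq2r+1=n$. Theorem~\ref{thm:list} now gives the list. The converse follows from Example~\ref{eg}.
\end{proof}

\end{document}
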